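\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theory}[theorem]{Theory}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\proto}{\nrightarrow}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sem}{\mathbb{S}}
\newcommand{\Span}{\mathbb{S}\mathsf{pan}}
\newcommand{\Lax}{\mathbb{L}\mathsf{ax}}
\newcommand{\Cart}{\mathbb{C}\mathsf{artLax}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Mul}{\operatorname{Mul}}
\newcommand{\id}{\mathrm{id}}

\title{Exact double theories:\\
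A characterization of the doctrines whose modules compose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The models of a double theory form a virtual double category, whose proarrows
are modules between lax functors. Several conditions are known to be sufficient
for these modules to compose. We give one, called exactness, that is necessary
and sufficient. The span-valued models of a simple or cartesian double theory
form a double category if and only if the theory is exact, whether the maps
between models are strict, pseudo, lax, or oplax. The same then holds in every
locally cocomplete equipment, assumed distributive in the cartesian case. We
also settle the converse to Par\'e's composition theorem. A factorization
property of cells is necessary and sufficient for modules to compose in all
locally cocomplete double categories. For spans it is necessary when the theory
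is rigid, but not in general, even for finite theories. As an application, the
models of the theory of monoidal copresheaves do not form a double category.
\end{abstract}

\tableofcontents

\section{Introduction}

Two profunctors compose by a coend over the category between them. Much of formal
category theory rests on this operation, and one would like to have it for
categories with extra structure. The double theories of Lambert and Patterson
\cite{LP} give a uniform setting in which to ask for it. A double theory is a
small strict double category $\T$, possibly with finite products. A model is a
lax functor from $\T$ to a semantics $\Sem$, by default the double category
$\Span$ of sets and spans. The analogue of a profunctor between models is a
module in the sense of Par\'e \cite{Pare11}. The main theorem of \cite{LP} is that
models, their maps, and their modules form a unital \emph{virtual} double
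category. When it is representable, that is, a genuine double category, is left
open there.

The known answers are sufficient conditions. Cockett, Koslowski, Seely, and Wood
\cite{CKSW} composed modules between lax functors out of a bicategory. Par\'e
\cite{Pare13} did so for double categories satisfying a factorization condition
called AFP, with locally cocomplete semantics and strict maps. Lambert and
Patterson treated lax maps and cartesian models for theories with trivial
proarrows \cite[\S10]{LP}. More recently, Arkor \cite{Arkor} described the virtual
double category of lax functors in terms of an exponential, and Carlson and
Thompson \cite{CT} extended Par\'e's sufficient condition to exponentiable virtual
double categories.

We give a condition that is both necessary and sufficient. Each proarrow $m$ of
$\T$ determines a representable module $Y_m$. We call $\T$ \emph{exact} if
$Y_{m_1\odot\dots\odot m_r}$ keeps its universal property as the composite of the
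$Y_{m_i}$ when one free module between representable models is placed beside it
(Definition~\ref{def:exact}). This asks that certain maps be bijective, between
sets presented by the cells of $\T$. We prove the following
(Theorems~\ref{thm:simple} and~\ref{thm:cartesian}).
\begin{itemize}[noitemsep]
\item The span-valued models of $\T$ form a double category if and only if $\T$
  is exact. The answer is the same for strict, pseudo, lax, and oplax maps.
\item In that case, the models of $\T$ in every locally cocomplete equipment form
  a double category.
\item The same criterion governs the product-preserving models of a cartesian
  double theory, in spans and in every distributive cartesian equipment.
\end{itemize}

It is natural to hope that exactness is just Par\'e's condition in disguise. We
determine how far this is true, using an elementary \emph{factorization property}
modeled on AFP. The property holds if and only if modules compose in every locally
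cocomplete double category, equipment or not (Theorem~\ref{thm:factorization}).
This is a converse to Par\'e's theorem, and shows in particular that AFP implies
the property. The property is equivalent to exactness for \emph{rigid} theories
(Theorem~\ref{thm:rigid}). But there is an exact theory with four objects that
lacks it (Theory~\ref{th:retract}), so AFP is not necessary for span-valued
modules to compose. Exactness also fails in nature: the theory of monoidal
copresheaves from \cite{LP} is not exact (Theory~\ref{th:copresheaves}).

The proof of sufficiency passes from local to global. Exactness makes the modules
between representable models into a bicategory. That bicategory supplies the
weights for a convolution in the sense of Day \cite{Day}, and modules between
arbitrary models turn out to be bimodules for this convolution. The idea of
viewing lax functors as monads in a convolution structure appears in
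\cite{CKSW,Arkor,CT}. What is different here is the indexing: we convolve over free
modules between representables, rather than over the proarrows of $\T$.

\paragraph{Background}
We assume familiarity with double categories and equipments \cite{Shulman} and
with virtual double categories \cite{CS}. Lax transformations and multimodulations
with nontrivial sides are as defined in \cite{LP}. We need only the facts about
them listed in Section~\ref{sec:composites}.

\paragraph{Conventions}
Theories are small and strict. Semantics are locally small and pseudo, and we
suppress their coherence isomorphisms. External composition $\odot$ is written in
diagrammatic order, and internal composition by juxtaposition in applicative
order. The \define{sides} of a cell are its two bounding arrows, and the cell is
\define{globular} if both are identities. A dot always denotes a laxator or an
action.

\section{Composites of modules}\label{sec:composites}

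Let $F,G\colon\T\to\Sem$ be models. A \define{module} $M\colon F\proto G$ assigns a
proarrow $Mm\colon Fx\proto Gy$ to each $m\colon x\proto y$, functorially in cells.
It has globular actions
\[
M^\ell\colon Fp\odot Mm\to M(p\odot m),\qquad
M^r\colon Mm\odot Gq\to M(m\odot q),
\]
which are natural in cells, associative, unital, and commute with each other. For
$r\ge1$, a \define{globular multimodulation} $\mu\colon(M_1,\dots,M_r)\to N$ is a
family of globular cells
\[
M_1m_1\odot\dots\odot M_rm_r\to N(m_1\odot\dots\odot m_r).
\]
It must be \emph{natural} in externally composable rows of cells, \emph{balanced}
for the inner actions, and \emph{equivariant} for the two outer actions. We write
$\Mul(M_1,\dots,M_r;N)$ or $\Mul(\vec M;N)$ for the set of these.

Let $\bullet$ stand for one of the words strict, pseudo, lax, oplax. We use the
following results \cite[Theorems 10.3 and 10.9 and their corollaries]{LP}.
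\begin{enumerate}[(a),noitemsep]
\item Models, $\bullet$ maps, modules, and multimodulations form a virtual double
  category $\Lax_\bullet(\T,\Sem)$ with units $\id_F$. Its globular multicells do
  not depend on $\bullet$. If $\T$ and $\Sem$ are cartesian, then the cartesian
  models, maps, and modules, with all multimodulations between them, form a unital
  virtual double category $\Cart_\bullet(\T,\Sem)$.
\item If $\Sem$ is an equipment, then restrictions $N(\alpha,\beta)$ along strict
  or pseudo maps exist and are computed pointwise. They are cartesian when the
  data are. For lax maps the restrictions $N(1,\beta)$ exist, and for oplax maps
  the restrictions $N(\alpha,1)$ exist.
\end{enumerate}

\begin{definition}[Composite]
A multimodulation $\kappa\in\Mul(\vec M;K)$ is a \define{weak composite} if it
induces bijections $\Mul(K;N)\to\Mul(\vec M;N)$ for all $N$. It is a
\define{composite} if every multicell $(\vec L,\vec M,\vec L')\to N$, with
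arbitrary sides, factors through $\kappa$ by a unique multicell
$(\vec L,K,\vec L')\to N$.
\end{definition}

A unital virtual double category is \define{representable} if and only if it has
binary composites \cite[\S5]{CS}. In that case every weak composite is a composite.

\begin{definition}[Local cocompleteness]
A double category $\Sem$ is \define{locally cocomplete} if its categories
$\Sem(X,Z)$ of proarrows and globular cells have small colimits, these are
preserved by $\odot$ in each variable, and they remain universal for cocones of
cells with any fixed pair of sides. The last condition is automatic in an
equipment.
\end{definition}

Our first observation removes the dependence on the kind of map.

\begin{lemma}[Globular cells suffice]\label{lem:globular}
Let $\Sem$ be an equipment. If $\kappa\in\Mul(\vec M;K)$ induces bijections
$\Mul(\vec L,K,\vec L';N)\to\Mul(\vec L,\vec M,\vec L';N)$ for all
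$\vec L,\vec L',N$, then it is a composite in $\Lax_\bullet(\T,\Sem)$ for every
$\bullet$.
\end{lemma}
\begin{proof}
We use the bending argument of \cite[\S7]{CS}, noting that it needs restrictions
on one side only. We treat strict, pseudo, and lax maps; the oplax case is the
mirror image. For $\alpha\colon F\to G$, put $\alpha^*=\id_G(1,\alpha)$, with
restriction cell $\varepsilon\colon\alpha^*\to\id_G$. The unit cell of $G$,
precomposed with $\alpha$, factors as $\varepsilon\eta$ for a nullary cell $\eta$
into $\alpha^*$ with sides $(\alpha,1)$. Write $\lambda$ for left actions of $\id_G$.

Send a multicell $\phi\colon\vec L\to N$ with sides $(\alpha,\beta)$ to
$\lambda(\varepsilon,\phi)\colon(\alpha^*,\vec L)\to N$, which has sides
$(1,\beta)$. Conversely, send $\psi$ to $\psi(\eta,1,\dots,1)$. The unit law gives
$\lambda(\varepsilon\eta,\phi)=\phi$. Also
$\lambda(\varepsilon,\eta)=1_{\alpha^*}$, as one sees by composing with
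$\varepsilon$. Hence
\[
\lambda\bigl(\varepsilon,\psi(\eta,1,\dots,1)\bigr)
=\psi\bigl(\lambda(\varepsilon,\eta),1,\dots,1\bigr)=\psi .
\]
Thus multicells $\vec L\to N$ with sides $(\alpha,\beta)$ correspond to elements of
$\Mul(\alpha^*,\vec L;N(1,\beta))$. The correspondence commutes with
precomposition by globular cells, and the result follows.
\end{proof}

\section{Exact double theories}\label{sec:exact}

In this section the semantics is $\Span$. For a module $M\colon F\proto G$, write
$M(a,m,b)$ for the set of elements of the span $Mm$ lying over $a\in Fx$ and
$b\in Gy$, and likewise for models. Write $1_a\in F(a,\id_x,a)$ for the units.

The module axioms are equations between unary operations. Modules $F\proto G$ are
therefore the functors $\C(F,G)\to\Set$, for a small category $\C(F,G)$ whose
objects are the triples $(a,m,b)$. It is generated by the morphisms
\begin{align*}
[\gamma]&\colon(a,m,b)\to(fa,n,gb), &&\text{for $\gamma\colon m\to n$ with sides $(f,g)$},\\
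u\cdot-&\colon(a,m,b)\to(a',p\odot m,b), &&\text{for $u\in F(a',p,a)$},\\
-\cdot w&\colon(a,m,b)\to(a,m\odot q,b'), &&\text{for $w\in G(b,q,b')$},
\end{align*}
subject to the module axioms. Carlson and Patterson use a similar construction for
instances of a model \cite{CP}.

It follows that weak composites always exist. The module
$M_1\otimes\dots\otimes M_r$ is generated by \define{pure tensors}
$\xi_1\otimes\dots\otimes\xi_r$ of elements with matching endpoints, subject to
\begin{equation}\label{eq:relations}
\begin{aligned}
(\gamma_1\odot\dots\odot\gamma_r)(\xi_1\otimes\dots\otimes\xi_r)
  &=\gamma_1\xi_1\otimes\dots\otimes\gamma_r\xi_r,\\
\dots\otimes(\xi_i\cdot u)\otimes\xi_{i+1}\otimes\dotsb
  &=\dots\otimes\xi_i\otimes(u\cdot\xi_{i+1})\otimes\dotsb,\\
u\cdot(\xi_1\otimes\dots\otimes\xi_r)\cdot w
  &=(u\cdot\xi_1)\otimes\dots\otimes(\xi_r\cdot w).
\end{aligned}
\end{equation}
Colimits of modules are pointwise, so $\Mul(\vec M;N)$ turns colimits in each $M_i$
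into limits. Hence $\otimes$ preserves colimits in each variable.

We recall Par\'e's representables \cite{Pare11}, in covariant form. The model $Y_x$
has $Y_x(x')=\T_0(x,x')$, and $Y_x(k,p,l)$ is the set of cells $\id_x\to p$ with
sides $(k,l)$. For $m\colon x\proto z$, the module $Y_m\colon Y_x\proto Y_z$ has as
$Y_m(k,p,l)$ the set of cells $m\to p$ with sides $(k,l)$. Cells act by
postcomposition, and the laxators and actions are given by $\odot$. An element
$a\in Fx$ determines a strict map $Y_x\to F$. In particular, arrows
$k\colon x\to x'$ and $l\colon z\to z'$ let us restrict a module
$L\colon Y_x\proto Y_z$ to a module
\[
L[k,l]\colon Y_{x'}\proto Y_{z'},\qquad L[k,l](j,p,j')=L(jk,p,j'l).
\]

\begin{lemma}[Yoneda lemma]\label{lem:yoneda}
Let $m_1,\dots,m_r$ be composable proarrows with composite $m\colon x\proto z$. For
$N\colon Y_x\proto Y_z$, evaluation at identity cells is a bijection
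$\Mul(Y_{m_1},\dots,Y_{m_r};N)\to N(1,m,1)$. Consequently, external composition
\[
\omega\colon(Y_{m_1},\dots,Y_{m_r})\to Y_m
\]
is a weak composite.
\end{lemma}
\begin{proof}
Naturality forces $\mu(\alpha_1,\dots,\alpha_r)=(\alpha_1\odot\dots\odot\alpha_r)\xi$,
where $\xi=\mu(1,\dots,1)$. For any $\xi$, this formula is natural and balanced. It
is equivariant because $\nu\cdot\alpha\xi=(\nu\odot\alpha)(1\cdot\xi)$, and
similarly on the right. Comparing with the case $r=1$ gives the last statement.
\end{proof}

Put $\C(x,z)=\C(Y_x,Y_z)$. Its objects are triples $c=(k,n,l)$ with
$k\colon x\to x'$, $n\colon x'\proto z'$, and $l\colon z\to z'$, and all of its
generators are cells of $\T$. Let
\[
U_c=\C(x,z)(c,-)\colon Y_x\proto Y_z
\]
be the \define{free module} on $c$. By the lemma, $Y_m\cong U_{(1,m,1)}$.

\begin{definition}[Exact theory]\label{def:exact}
A double theory $\T$ is \define{exact} if, for all composable $m_1,\dots,m_r$ with
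$r\ge2$ and composite $m\colon x\proto z$, and all objects $c\in\C(v,x)$ and
$c'\in\C(z,v)$, the maps induced by $\omega$,
\[
U_c\otimes Y_{m_1}\otimes\dots\otimes Y_{m_r}\to U_c\otimes Y_m
\qquad\text{and}\qquad
Y_{m_1}\otimes\dots\otimes Y_{m_r}\otimes U_{c'}\to Y_m\otimes U_{c'},
\]
are bijective.
\end{definition}

\begin{remark}[Exactness unpacked]
An element of $U_c\otimes Y_m$ is represented by an expression
$t(t_0\otimes\gamma)$. Here $\gamma$ is a cell out of $m$, and $t_0,t$ are words in
the generators of $\C(v,x)$ and $\C(v,z)$. The first condition says that the
relations \eqref{eq:relations} can always bring $\gamma$ to the form
$\alpha_1\odot\dots\odot\alpha_r$, in a way that is unique up to the relations in
which the $\alpha_i$ are kept apart.
\end{remark}

\begin{proposition}[Bicategory of representables]\label{prop:local}
Let $\T$ be exact. Then the representable models, all modules between them, and
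globular modulations form a bicategory under $\otimes$. Its iterated composites
agree with the weak composites of every arity.
\end{proposition}
\begin{proof}
Given $M\colon Y_v\proto Y_x$ and $N\colon Y_v\proto Y_z$, we construct a module
$H\colon Y_x\proto Y_z$ and a multimodulation $(M,H)\to N$ inducing bijections
\begin{equation}\label{eq:hom}
\Mul(L_1,\dots,L_s;H)\cong\Mul(M,L_1,\dots,L_s;N)
\end{equation}
for all $s\ge1$ and all modules $L_i$ between representable models. Put
\[
H(k,m,l)=\Mul(M[1,k],Y_m;N[1,l]).
\]
The module $M[1,k]$ is a colimit of free modules. So by exactness, whenever
$m=m_1\odot\dots\odot m_r$,
\begin{equation}\label{eq:determined}
H(k,m,l)\cong\Mul(M[1,k],Y_{m_1},\dots,Y_{m_r};N[1,l]).
\end{equation}
That is, an element $h$ may be defined, and is determined, by the values
$h(\xi,\alpha_1\odot\dots\odot\alpha_r)$. Define the module structure by
\begin{gather*}
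(\gamma h)(\xi,\alpha)=h(\xi,\alpha\gamma),\\
(u\cdot h)(\xi,\alpha_0\odot\alpha)=h(\xi\cdot\alpha_0u,\alpha),\qquad
(h\cdot w)(\xi,\alpha\odot\alpha_1)=h(\xi,\alpha)\cdot\alpha_1w.
\end{gather*}
Each right-hand side is a multimodulation, being built from $h$, actions, and the
modulations of Lemma~\ref{lem:yoneda}.

The module axioms are checked using \eqref{eq:determined}. Functoriality is clear.
Both $(\gamma_0\odot\gamma)(u\cdot h)$ and $\gamma_0u\cdot\gamma h$ take the value
$h(\xi\cdot\alpha_0\gamma_0u,\alpha\gamma)$ at $(\xi,\alpha_0\odot\alpha)$. Both
bracketings of $u\cdot u'\cdot h$ take the value
$h(\xi\cdot\alpha_0u\cdot\alpha_0'u',\alpha)$ at
$(\xi,\alpha_0\odot\alpha_0'\odot\alpha)$. The unit law follows on writing
$\alpha=\id\odot\alpha$. The right action is treated in the same way, and both
bracketings of $u\cdot h\cdot w$ take the value
$h(\xi\cdot\alpha_0u,\alpha)\cdot\alpha_1w$.

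The defining formulas show that $(\xi,h)\mapsto h(\xi,1_m)$ is a multimodulation
$(M,H)\to N$. Let $\mu\in\Mul(M,\vec L;N)$. Since
$h(\xi,\alpha)=(\alpha h)(\xi,1)$, any preimage $\mu'$ of $\mu$ in \eqref{eq:hom}
must satisfy
\[
\mu'(\eta_1,\dots,\eta_s)(\xi,\alpha_1\odot\dots\odot\alpha_s)
=\mu(\xi,\alpha_1\eta_1,\dots,\alpha_s\eta_s).
\]
By \eqref{eq:determined}, this formula defines $\mu'$ uniquely, and $\mu'$ is
natural. Its other axioms are equations over $s+1$ composable proarrows. Evaluate
them on external composites of $s+1$ cells. Left equivariance of $\mu'$ then
becomes balance of $\mu$ between $M$ and $L_1$, while balance and right
equivariance become the corresponding axioms for $\mu$. This proves \eqref{eq:hom}.

The second half of exactness gives the mirror image of \eqref{eq:hom}. Applying the
two repeatedly, we obtain for any $\vec L,\vec L',N$ a module $H'$ with
$\Mul(\vec L,-,\vec L';N)\cong\Mul(-;H')$ on nonempty sequences, compatibly with
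precomposition. So weak composites are universal in every context of modules
between representables. Since units exist, the result follows.
\end{proof}

\section{Double categories of models}\label{sec:models}

Until Theorem~\ref{thm:simple}, fix an exact theory $\T$ and a locally cocomplete
equipment $\Sem$.

For $c_i\in\C(x_{i-1},x_i)$ and $c\in\C(x_0,x_r)$, define the set of
\define{operations}
\[
B(c_1,\dots,c_r;c)=(U_{c_1}\otimes\dots\otimes U_{c_r})(c),
\]
the empty tensor being $\id_{Y_{x_0}}$. An operation is a modulation
$U_c\to U_{c_1}\otimes\dots\otimes U_{c_r}$, so Proposition~\ref{prop:local} lets
us substitute operations into one another. The unary operations are the morphisms
of $\C(x,z)$. Because $\otimes$ is associative and cocontinuous in each variable,
substitution gives bijections
\begin{equation}\label{eq:pro}
\int^{d}B(\vec c\,;d)\times B(\vec c\,',d,\vec c\,'';c)\cong B(\vec c\,',\vec c,\vec c\,'';c).
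\end{equation}

When $c_i=(k_{i-1},n_i,k_i)$ for all $i$, there is a \define{pure operation}
\[
\pi=1_{c_1}\otimes\dots\otimes1_{c_r}\in
B\bigl(c_1,\dots,c_r;(k_0,n_1\odot\dots\odot n_r,k_r)\bigr).
\]
For $r=0$, the pure operations are the cells $\id_k\in B(\,;(k,\id,k))$. The
presentation \eqref{eq:relations} gives the following.
\begin{enumerate}[(O1),noitemsep]
\item Pure operations are closed under substitution, the unary ones are identities,
  and $[\gamma_1\odot\dots\odot\gamma_r]\,\pi=\pi([\gamma_1],\dots,[\gamma_r])$.
\item Every operation has the form $t\,\pi(t_1,\dots,t_r)$ with $t,t_i$ unary.
\item The generators $\nu\cdot-$ and $-\cdot\nu$ of $\C(x,z)$ equal $\pi(\nu,1)$ and
  $\pi(1,\nu)$, where $\nu$ is regarded as a nullary operation.
\end{enumerate}

\begin{definition}[Convolution bicategory]
The bicategory $\mathbf D$ has as objects the functions $X$ from objects of $\T$ to
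objects of $\Sem$. A 1-cell $P\colon X\proto Z$ is a family of functors
$\C(x,z)\to\Sem(Xx,Zz)$, and 2-cells are families of natural transformations.
Composition is
\begin{equation}\label{eq:day}
(P*Q)(c)=\coprod_y\int^{c_1\in\C(x,y),\;c_2\in\C(y,z)}
\ \coprod_{B(c_1,c_2;c)}Pc_1\odot Qc_2 .
\end{equation}
The identity on $X$ sends $c\in\C(x,z)$ to $\coprod_{B(\,;c)}\id_{Xx}$ if $x=z$, and
to the initial proarrow otherwise.
\end{definition}

This is Day's construction \cite{Day}. By \eqref{eq:pro} and the cocontinuity of
$\odot$, a 2-cell $\phi\colon P_1*\dots*P_r\to Q$, with any bracketing, is a family
of globular cells
\[
\phi_\theta\colon P_1c_1\odot\dots\odot P_rc_r\to Qc,\qquad\theta\in B(c_1,\dots,c_r;c),
\]
natural in all variables. This gives the associators and unitors of $\mathbf D$ and
their coherence. Such families compose along substitution of operations. By (O2), a
family is determined by its components at pure operations.

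The bicategory $\mathbf D$ has local colimits, preserved by $*$. Hence bimodules
between monads in $\mathbf D$ have composites, given by the usual reflexive
coequalizers \cite[\S11]{Shulman}. These are universal, in every context, for
\define{bimodule cells}, that is, balanced and equivariant 2-cells
$P_1*\dots*P_r\to Q$. We now identify modules between models with such bimodules.

For a module $M\colon F\proto G$ with values in $\Sem$, put
\[
\widehat M(k,n,l)=(Mn)(Fk,Gl),\qquad\text{with restriction cell }
e\colon\widehat M(k,n,l)\to Mn,
\]
choosing $\widehat M(1,n,1)=Mn$.

\begin{lemma}[Modules give bimodules]\label{lem:hat}
Each $\widehat M$ is a 1-cell of $\mathbf D$, with $e\,\widehat M[\gamma]=(M\gamma)\,e$.
Each globular multimodulation $\mu\colon\vec M\to N$ gives a unique 2-cell
$\widehat\mu\colon\widehat M_1*\dots*\widehat M_r\to\widehat N$ such that
\begin{equation}\label{eq:hat}
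e\,\widehat\mu_\pi=\mu\,(e\odot\dots\odot e)
\end{equation}
for all pure operations, where the empty product at $\id_k$ means $\id_{Fk}$. The
assignment $\mu\mapsto\widehat\mu$ preserves composition and identities.
Consequently, $\widehat F:=\widehat{\id_F}$ is a monad, $\widehat M$ is a bimodule,
and $\widehat\mu$ is a bimodule cell.
\end{lemma}
\begin{proof}
For $R\in\Sem(Fx,Gz)$, let $M_R(k,n,l)$ be the set of cells $R\to Mn$ with sides
$(Fk,Gl)$. This is a span-valued module $Y_x\proto Y_z$. Cells act by
postcomposition. A cell $\nu\colon\id_x\to p$ acts on the left by
$\xi\mapsto M^\ell\bigl((F\nu\,F_x)\odot\xi\bigr)$, where $F_x$ is the unitor, and
similarly on the right. Since $M_R(c)\cong\Sem(Fx,Gz)(R,\widehat Mc)$ naturally in
$R$, the Yoneda lemma makes $\widehat M$ a functor on $\C(x,z)$.

Given $\mu$ and composable $R_1,\dots,R_r$ with composite $R$, the formula
$\mu(\xi_1\odot\dots\odot\xi_r)$ defines a multimodulation
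$((M_1)_{R_1},\dots,(M_r)_{R_r})\to N_R$, naturally in the $R_i$. Take
$R_i=\widehat M_ic_i$. The elements $e$ determine modulations
$U_{c_i}\to(M_i)_{R_i}$, and hence a modulation
$U_{c_1}\otimes\dots\otimes U_{c_r}\to N_R$. Its value at $\theta$ is the cell
$\widehat\mu_\theta$. This family is natural in $c$ by construction, and in the
$c_i$ by naturality in the $R_i$. It satisfies \eqref{eq:hat}.

Uniqueness follows from (O2), and preservation of composition from uniqueness and
(O1). Finally, laxators, unitors, and actions are multimodulations, and the axioms
for monads, bimodules, and bimodule cells are equations between their composites.
\end{proof}

\begin{lemma}[Bimodules give modules]\label{lem:unhat}
Every $(\widehat F,\widehat G)$-bimodule is isomorphic to $\widehat M$ for some module
$M\colon F\proto G$. For $r\ge1$, every bimodule cell
$\widehat M_1*\dots*\widehat M_r\to\widehat N$ is $\widehat\mu$ for a unique $\mu$.
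\end{lemma}
\begin{proof}
We use generalized elements. An \emph{element} of a proarrow $Q$ over $(a,b)$ is a
cell into $Q$ with sides $(a,b)$. Elements with matching sides can be composed
externally, and a dot denotes multiplication or action at a pure operation.

For $a\colon A\to Fx$ and $k\colon x\to x'$, write $ka=(Fk)a$, and let
$1_{ka}=F_{x'}\,\id_{ka}$ be the unit element of $F\id_{x'}$ over $(ka,ka)$.
Factoring it through restriction cells gives elements
\[
a^k\text{ of }\widehat F(1,\id,k)\text{ over }(ka,a),\qquad
a_k\text{ of }\widehat F(k,\id,1)\text{ over }(a,ka).
\]
By \eqref{eq:hat}, the products $a^k\cdot a_k$ and $a_k\cdot a^k$ both correspond to
$1_{ka}$. They are thus values of the unit of $\widehat F$ at pure nullary
operations. By (O1), both act as identities on any bimodule.

Let $P$ be an $(\widehat F,\widehat G)$-bimodule. For an element $\xi$ of $P(k,n,l)$
over $(a,b)$, put
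\[
e\xi=a^k\cdot\xi\cdot b_l,
\]
an element of $P(1,n,1)$ over $(ka,lb)$. This is a bijection, with inverse
$\zeta\mapsto a_k\cdot\zeta\cdot b^l$, and it commutes with precomposition. It is
therefore induced by a restriction cell $e\colon P(k,n,l)\to P(1,n,1)$ with sides
$(Fk,Gl)$. For $P=\widehat M$ this is the cell already called $e$, by \eqref{eq:hat}.

For every bimodule cell $\phi$ of positive arity and every pure $\pi$, we have
\begin{equation}\label{eq:e-pure}
e\,\phi_\pi(\xi_1,\dots,\xi_r)=\phi_\pi(e\xi_1,\dots,e\xi_r),
\end{equation}
where the operation on the right has all $k_i=1$. Indeed, on the right, balance
brings the inner factors together in pairs $a_k\cdot a^k$, which cancel, and
equivariance moves the two outer factors outside.

Put $Mm=P(1,m,1)$. For $\gamma\colon m\to n$ with sides $(f,g)$, put
$M\gamma=e\,P[\gamma]$, where $[\gamma]\colon(1,m,1)\to(f,n,g)$. We claim that on
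every $P(k,m,l)$,
\begin{equation}\label{eq:e-cell}
e\,P[\gamma]=(M\gamma)\,e .
\end{equation}
Applying (O1) to $\gamma=\id_f\odot\gamma\odot\id_g$ gives
\[
(M\gamma)(e\xi)=(ka)^f\cdot[\id_f]a^k\cdot[\gamma]\xi\cdot[\id_g]b_l\cdot(lb)_g .
\]
The product of the first two factors corresponds to $1_{fka}$, so it is $a^{fk}$.
Likewise the last two multiply to $b_{gl}$. This proves \eqref{eq:e-cell}, from
which it follows that $M$ is functorial in cells.

Given a bimodule cell $\phi$, let $\phi^\flat$ consist of its components at the pure
operations with all $k_i=1$. It is natural in cells, since (O1) and
\eqref{eq:e-pure} give
\[
e\,[\gamma_1\odot\dots\odot\gamma_r]\,\phi_\pi(\xi_1,\dots,\xi_r)
=\phi_\pi(e[\gamma_1]\xi_1,\dots,e[\gamma_r]\xi_r).
\]
The two actions on $P$ are bimodule cells, so they give natural actions on $M$. The
remaining module axioms for $M$, and the balance and equivariance of $\phi^\flat$,
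are the corresponding axioms in $\mathbf D$ at these operations. So $M$ is a module
and $\phi^\flat$ is a multimodulation.

The restriction cells $e$ give isomorphisms $P(c)\cong\widehat M(c)$. These commute
with the generators $[\gamma]$ by \eqref{eq:e-cell}, and with the actions at pure
operations by \eqref{eq:e-pure}. By (O3) and the unit law, the remaining generators
of $\C(x,z)$ act on any bimodule as pure actions by values of the monad units. So
the isomorphisms are natural, and by (O2) they form an isomorphism of bimodules.
Finally, $(\widehat\mu)^\flat=\mu$ by \eqref{eq:hat}, and $\widehat{\phi^\flat}=\phi$
by \eqref{eq:e-pure} and uniqueness in Lemma~\ref{lem:hat}.
\end{proof}

\begin{theorem}[Double category of models]\label{thm:simple}
For a double theory $\T$, the following are equivalent.
\begin{enumerate}[(i),noitemsep]
\item $\T$ is exact.
\item $\Lax_\bullet(\T,\Span)$ is representable for some $\bullet$.
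\item $\Lax_\bullet(\T,\Sem)$ is representable for every $\bullet$ and every locally
  cocomplete equipment $\Sem$.
\end{enumerate}
For strict or pseudo maps, the double categories in (iii) are equipments.
\end{theorem}
\begin{proof}
Clearly (iii) implies (ii). Under (ii), the weak composites $\omega$ are composites,
which gives (i). Assume (i), and let $M\colon F\proto G$ and $N\colon G\proto H$ be
modules in $\Sem$. By Lemma~\ref{lem:unhat}, the coequalizer of
\begin{equation}\label{eq:coeq}
\widehat M*\widehat G*\widehat N\rightrightarrows\widehat M*\widehat N
\end{equation}
has the form $\widehat\kappa\colon\widehat M*\widehat N\to\widehat K$. By
Lemmas~\ref{lem:hat} and~\ref{lem:unhat}, $\kappa$ is universal for globular
multimodulations in every context. By Lemma~\ref{lem:globular}, it is a composite
for every $\bullet$. The last statement follows from fact (b) of
Section~\ref{sec:composites}.
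\end{proof}

\section{Cartesian double theories}\label{sec:cartesian}

For a cartesian theory there are two further things to prove. Composites must
preserve products, and cartesian modules alone must detect a failure of exactness.
Both come from the interaction of composites with external products.

\begin{definition}[Distributive equipment]
A cartesian equipment $\Sem$ is \define{distributive} if it is locally cocomplete
and, for each proarrow $R\colon X\proto Z$, the functors
$R\times-\colon\Sem(X',Z')\to\Sem(X\times X',Z\times Z')$ preserve colimits.
\end{definition}

Examples are spans in a finitely complete and cocomplete category whose colimits are
stable under pullback, and matrices in a cocomplete category whose finite products
distribute over colimits.

Given modules $M$ over $\T$ and $M'$ over $\T'$ with values in $\Sem$, let
$M\boxtimes M'$ be the module over $\T\times\T'$ sending $(m,m')$ to
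$Mm\times M'm'$. We use the same notation for models and multimodulations.

\begin{lemma}[External products of composites]\label{lem:box}
Let $\kappa$ and $\kappa'$ be weak composites of the same arity $r$ over $\T$ and
$\T'$. Then $\kappa\boxtimes\kappa'$ is a weak composite in each of these cases:
\begin{enumerate}[(i),noitemsep]
\item $\Sem=\Span$;
\item $\Sem$ is distributive, $\T$ and $\T'$ are exact, and $r=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A cell of $\T\times\T'$ factors as $(\gamma,1)(1,\gamma')$, and an element of
$F\boxtimes F'$ factors as $(u,1)\cdot(1,u')$. By the module axioms, operations in
the first variable commute with operations in the second. Hence
\[
\C(F\boxtimes F',G\boxtimes G')\cong\C(F,G)\times\C(F',G').
\]
For the same reason, a multimodulation out of
$(M_1\boxtimes M_1',\dots,M_r\boxtimes M_r')$ is a family of functions that is a
multimodulation in each of the two variables separately. So the set of such
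multimodulations into $N$ is
\[
\Mul\bigl(\vec M;\,d\mapsto\Mul(\vec M';N(d,-))\bigr)
\cong\Mul\bigl(K;\,d\mapsto\Mul(K';N(d,-))\bigr)
\cong\Mul(K\boxtimes K';N).
\]

(ii) By the proof of (i), $U_{(c,c')}\cong U_c\boxtimes U_{c'}$. So (i) shows that
$\T\times\T'$ is exact, and that its sets of operations are the products of those of
$\T$ and $\T'$. Products in $\Sem$ commute with restrictions and with $\odot$
\cite[\S4]{LP}, and they distribute over local colimits. Thus $\boxtimes$ commutes
with $M\mapsto\widehat M$ and with the convolution \eqref{eq:day}. A functor that is
cocontinuous in each of two variables preserves reflexive coequalizers jointly, so
$\boxtimes$ commutes with \eqref{eq:coeq} as well.
\end{proof}

The next result is analogous to the fact that left Kan extensions preserve
product-preserving functors \cite{BD}.

\begin{proposition}[Composites of cartesian modules]\label{prop:cartesian}
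Let $\T$ be cartesian, and let $\kappa\colon\vec M\to K$ be a weak composite of
cartesian modules between cartesian models. Then $K$ is cartesian if $\Sem=\Span$,
or if $\Sem$ is distributive, $\T$ is exact, and $\kappa$ is binary.
\end{proposition}
\begin{proof}
Let $\Pi\colon\T\times\T\to\T$ be the product, which is right adjoint to the
diagonal $\Delta$. Globular multimodulations $\vec M\Pi\to N$ correspond to
multimodulations $\vec M\to N\Delta$ whose sides are the strict maps
$F\to F\Pi\Delta$ induced by the unit. In one direction we precompose with the
diagonal cells. In the other we evaluate at products $m_i\times m_i'$ and
postcompose with the projections. The triangle identities make these inverse, and
they commute with precomposition by $\kappa\Pi$ and $\kappa$. Since restrictions
along strict maps exist, $\kappa$ is universal for multimodulations with strict
sides. Hence $\kappa\Pi$ is a weak composite.

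The product comparisons are modulations $\Phi_M\colon M\Pi\to M\boxtimes M$, and
naturality of $\kappa$ in the projections gives
\[
\Phi_K\,(\kappa\Pi)=(\kappa\boxtimes\kappa)(\Phi_{M_1},\dots,\Phi_{M_r}).
\]
The $\Phi_{M_i}$ and their sides are invertible, and $\kappa\boxtimes\kappa$ is a weak
composite by Lemma~\ref{lem:box}. So $\Phi_K$ is invertible.

The terminal object $I\colon\mathbf 1\to\T$ is also a right adjoint, so $\kappa I$ is a
weak composite by the same argument. Each $M_iI$ is isomorphic to the identity module
on the trivial model at the terminal object of $\Sem$. Hence so is $KI$.
\end{proof}

\begin{theorem}[Double category of cartesian models]\label{thm:cartesian}
For a cartesian double theory $\T$, the following are equivalent.
\begin{enumerate}[(i),noitemsep]
\item $\T$ is exact.
\item $\Cart_\bullet(\T,\Span)$ is representable for some $\bullet$.
\item $\Cart_\bullet(\T,\Sem)$ is representable for every $\bullet$ and every
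  distributive cartesian equipment $\Sem$.
\end{enumerate}
For strict or pseudo maps, the double categories in (iii) are equipments.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:simple} and Proposition~\ref{prop:cartesian} show that (i) implies
(iii), and fact (b) gives the last statement. Clearly (iii) implies (ii).

Assume (ii). The models $Y_x$ and modules $Y_m$ are cartesian, because hom-functors
preserve products. For $c=(k,n,l)\in\C(x,z)$, the bending argument of
Lemma~\ref{lem:globular}, applied on both sides, gives
\[
\Mul\bigl(\id_{Y_x}[1,k],\,Y_n,\,\id_{Y_z}[l,1];\,N\bigr)\cong\Mul(Y_n;N[k,l])\cong N(c).
\]
So $U_c$ is a weak composite of cartesian modules, and is cartesian by
Proposition~\ref{prop:cartesian}. By the same proposition, the domains and codomains
of the maps in Definition~\ref{def:exact} are cartesian. Now $\omega$ is a weak
composite in $\Cart_\bullet(\T,\Span)$, hence a composite there. So those maps induce
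bijections on modulations into every cartesian module, and are therefore invertible.
\end{proof}

\section{Factorization of cells}\label{sec:factorization}

We now compare exactness with a condition on single cells. It is modeled on Par\'e's
AFP \cite[Definition 3.1.1]{Pare13}, but we use only the formulation given here.

\begin{definition}[Factorization property]
Let $m_1\colon x\proto y$ and $m_2\colon y\proto z$. A \define{factorization} of a
cell $\gamma\colon m_1\odot m_2\to n$ is a triple $(\alpha_1,\alpha_2,\beta)$ of cells
$\alpha_i\colon m_i\to n_i$ and $\beta\colon n_1\odot n_2\to n$, with $\beta$ globular
and $\gamma=\beta(\alpha_1\odot\alpha_2)$. Equivalence of factorizations is generated by
\begin{align}
(\alpha_1,\alpha_2,\beta(\lambda_1\odot\lambda_2))&\sim(\lambda_1\alpha_1,\lambda_2\alpha_2,\beta)
 &&\text{for $\lambda_1\odot\lambda_2$ globular},\label{eq:F1}\\
(\alpha_1\odot\nu,\alpha_2,\beta)&\sim(\alpha_1,\nu\odot\alpha_2,\beta)
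 &&\text{for $\nu$ with domain $\id_y$}.\label{eq:F2}
\end{align}
A theory has the \define{factorization property} if, for all $m_1,m_2,\gamma$, the
factorizations of $\gamma$ form exactly one equivalence class.
\end{definition}

In the next theorem, (i)$\Rightarrow$(ii) is essentially Par\'e's argument
\cite{Pare13}, which we include because our formulation is our own. The new part is
the converse.

\begin{theorem}[Composition in all semantics]\label{thm:factorization}
For a double theory $\T$, the following are equivalent.
\begin{enumerate}[(i),noitemsep]
\item $\T$ has the factorization property.
\item $\Lax_{\mathrm{strict}}(\T,\Sem)$ is representable for every locally cocomplete
  double category $\Sem$.
\item Binary weak composites of modules exist for every such $\Sem$.
\end{enumerate}
In particular, AFP implies the factorization property, which implies exactness.
\end{theorem}
\begin{proof}
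(i)$\Rightarrow$(ii). Let $M\colon F\proto G$ and $N\colon G\proto H$. Define $Kn$ as
the local colimit generated by globular cells
$\kappa_\beta\colon Mn_1\odot Nn_2\to Kn$, one for each pair $(n_1,n_2)$ and each
globular $\beta\colon n_1\odot n_2\to n$, subject to
\begin{equation}\label{eq:K}
\kappa_{\beta(\lambda_1\odot\lambda_2)}=\kappa_\beta(M\lambda_1\odot N\lambda_2),\qquad
\kappa_\beta(M^r\odot1)=\kappa_\beta(1\odot N^\ell).
\end{equation}
In the first relation $\lambda_1\odot\lambda_2$ is globular, and in the second $\beta$
has domain $n_1\odot q\odot n_2$.

For an arbitrary cell $\gamma\colon m_1\odot m_2\to n$, choose a factorization and put
$\kappa_\gamma=\kappa_\beta(M\alpha_1\odot N\alpha_2)$. The relations \eqref{eq:K} make
this invariant under \eqref{eq:F1} and \eqref{eq:F2}, so it is well defined. The first
relation in \eqref{eq:K} now holds for arbitrary cells. So does the second: factoring
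twice writes a cell out of $m_1\odot q\odot m_2$ as a row of three cells followed by a
globular cell, and the actions are natural. We may therefore define $K$ on cells, and
its actions, by
\[
(K\tau)\kappa_\beta=\kappa_{\tau\beta},\qquad
K^\ell(1\odot\kappa_\beta)=\kappa_{1\odot\beta}(M^\ell\odot1),\qquad
K^r(\kappa_\beta\odot1)=\kappa_{\beta\odot1}(1\odot N^r).
\]
Then $(K\tau)\kappa_\gamma=\kappa_{\tau\gamma}$ for all $\gamma$, so $K$ is functorial.
Factoring $\tau\beta$ shows that
$K^\ell(F\sigma\odot(K\tau)\kappa_\beta)=\kappa_{\sigma\odot\tau\beta}(M^\ell\odot1)$,
which is naturality of $K^\ell$; the case of $K^r$ is symmetric. The other module
axioms are inherited from $M$ and $N$. The cells $\kappa_1$ form a multimodulation
$(M,N)\to K$.

Let $\mu\colon(\vec L,M,N,\vec L')\to P$ have strict sides. Since
$\kappa_\beta=(K\beta)\kappa_1$, any factorization $\bar\mu$ through $\kappa_1$ must
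satisfy
\[
\bar\mu(1\odot\kappa_\beta\odot1)=P(1\odot\beta\odot1)\,\mu .
\]
This formula respects \eqref{eq:K}, so it defines $\bar\mu$. Balance and equivariance
follow from those of $\mu$. For naturality in a row of cells whose entry at $K$ is
$\tau$, factor $\tau\beta$ and apply naturality of $\mu$. Thus $\kappa_1$ is a
composite.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). We build a semantics containing a generic pair of modules.
First define a strict double category $\mathbb A$, by a path construction as in
\cite{DPP}. Its category of objects is $\T_0\times\{0,1,2\}$. A \emph{letter} is a
proarrow $m\colon x\proto y$ of $\T$ with one of the labels
\[
00,\quad11,\quad22,\quad01,\quad12,\quad02,\quad02'.
\]
A letter labeled $ij$ or $ij'$ runs from $(x,i)$ to $(y,j)$. The proarrows of
$\mathbb A$ are composable words of letters.

A cell from a word $w$ to a single letter $n$, with the same initial and final levels,
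is a cell of $\T$ from the composite of $w$ to $n$. We impose one restriction: if $w$
contains the label $02$ or $02'$, then $n$ must carry that same label. A cell from $w$
to a word of $s\ge1$ letters is a division of $w$ into $s$ possibly empty subwords,
with a row of such cells having matching sides. The only cells into an empty word are
the external identities. Cells compose by pasting in $\T$.

Let $\Sem$ be the local cocompletion of $\mathbb A$. It has the same objects and
arrows, and its proarrows $X\proto Z$ are presheaves on $\mathbb A(X,Z)$, composed by
Day convolution. A cell $P\to Q$ with sides $(f,g)$ is a natural family of functions
\[
P(w)\to\int^{w'}\mathbb A_{f,g}(w,w')\times Q(w'),
\]
where $\mathbb A_{f,g}$ denotes cells with those sides. Write $[\sigma,q]$ for elements
of the coend. Internal composition comes from that of $\mathbb A$, and external
composition is given by
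$[\sigma_1,q_1]\odot[\sigma_2,q_2]=[\sigma_1\odot\sigma_2,q_1*q_2]$. The double category
axioms hold on representatives. Since cells out of $P$ are maps of presheaves out of
$P$, the double category $\Sem$ is locally cocomplete. We identify words with
representable presheaves.

The labels $00,11,22$ define models $F,G,H$ of $\T$ in $\Sem$. The labels
$01,12,02,02'$ define modules $M\colon F\proto G$, $N\colon G\proto H$, and
$L,L'\colon F\proto H$. Identity cells of $\T$ give multimodulations from $(M,N)$ to
$L$ and to $L'$. Let $\kappa\colon(M,N)\to K$ be a weak composite, and let
$\rho\colon K\to L$ and $\rho'\colon K\to L'$ be the induced modulations. If
$q\in(Kn)(w)$, then $\rho q$ and $\rho'q$ are globular cells from $w$ to letters labeled
$02$ and $02'$. So $w$ contains neither label. It therefore contains exactly one letter
labeled $01$ and one labeled $12$.

Now let $\gamma\colon m_1\odot m_2\to n$. Write the cell
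$(K\gamma)\kappa\colon Mm_1\odot Nm_2\to Kn$ as $[\sigma,q]$, with $q\in(Kn)(w)$. Cut $w$
just before its letter labeled $12$. This divides the row $\sigma$ into two parts,
whose composites in $\T$ are cells $\alpha_1$ out of $m_1$ and $\alpha_2$ out of $m_2$.
Applying $\rho$ shows that $(\alpha_1,\alpha_2,\rho q)$ is a factorization of $\gamma$.

Its equivalence class depends only on the class $[\sigma,q]$. To see this, let
$\tau\colon w\to w'$ be globular and $q'\in(Kn)(w')$, and compare $(\sigma,q'\tau)$ with
$(\tau\sigma,q')$. The cut in $w'$ pulls back along $\tau$ to a cut in $w$, separated
from the standard one by letters labeled $11$. The part of $\sigma$ over these letters
has domain $\id_y$. So one use of \eqref{eq:F2} moves the cut, and one use of
\eqref{eq:F1} moves $\tau$.

Finally, every factorization $(\alpha_1,\alpha_2,\beta)$ of $\gamma$ arises in this way.
Indeed $(K\gamma)\kappa=(K\beta)\kappa\,(M\alpha_1\odot N\alpha_2)$, and $(K\beta)\kappa$
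is an element $q$ of $Kn$ at a two-letter word with $\rho q=\beta$. So all
factorizations of $\gamma$ are equivalent.

For the last statement, AFP implies (ii) by Par\'e's theorem
\cite[Theorems 4.0.1 and 5.1.10]{Pare13}, and (ii) implies exactness by
Theorem~\ref{thm:simple}.
\end{proof}

For the semantics of spans, the main tool is the following consequence of exactness.

\begin{lemma}[Restrictions of composites]\label{lem:restrict}
Let $\T$ be exact, let $m=m_1\odot m_2\colon x\proto z$, and let $f\colon x\to x'$ and
$g\colon z\to z'$. Then external composition induces an isomorphism
\[
Y_{m_1}[f,1]\otimes Y_{m_2}[1,g]\cong Y_m[f,g].
\]
In particular, $Y_m[f,g]$ is generated by its elements of the form
$\alpha_1\odot\alpha_2$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:simple}, $\Lax_{\mathrm{strict}}(\T,\Span)$ is an equipment. In an
equipment, restriction is composition with a companion and a conjoint
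\cite[Theorem 4.1]{Shulman}. The claim follows from associativity and
Lemma~\ref{lem:yoneda}.
\end{proof}

\begin{definition}[Rigid theory]
A double theory is \define{rigid} if a composite of two arrows is an identity only when
both are identities, and every cell out of an identity proarrow that has one identity
side is globular.
\end{definition}

\begin{theorem}[Exactness of rigid theories]\label{thm:rigid}
A rigid double theory is exact if and only if it has the factorization property.
\end{theorem}
\begin{proof}
One direction is part of Theorem~\ref{thm:factorization}. For the other, let $\T$ be
rigid and exact, and let $\gamma\colon m\to n$ have sides $(f,g)$, with the notation of
Lemma~\ref{lem:restrict}. Call the objects $(1,q,1)$ of $\C(x',z')$ \emph{central}.
Morphisms between central objects are globular cells, since $U_{(1,q,1)}\cong Y_q$.
By rigidity, every generator with central codomain has central domain, so the same is
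true of every morphism.

By Lemma~\ref{lem:restrict}, the element $\gamma\in Y_m[f,g](1,n,1)$ has the form
$t(\alpha_1\odot\alpha_2)$. The morphism $t$ has central codomain, so it is a globular
cell. Thus $\gamma$ has a factorization.

For uniqueness, define a functor $N$ on $\C(x',z')$. Let $N(1,q,1)$ be the set of
equivalence classes of factorizations of cells $m\to q$ with sides $(f,g)$, with
globular cells acting on $\beta$. Let $N$ be a singleton on all other objects. Send
$(\alpha_1,\alpha_2)$ to the class of $(\alpha_1,\alpha_2,1)$ when it lies over a central
object, and to the unique element otherwise. This assignment is natural by
\eqref{eq:F1} and balanced by \eqref{eq:F2}. It is equivariant because an action with
central codomain is the action of a globular cell $\nu\odot1$ or $1\odot\nu$. By
Lemma~\ref{lem:restrict}, it induces a modulation $Y_m[f,g]\to N$. This sends
$\beta(\alpha_1\odot\alpha_2)$ to the class of $(\alpha_1,\alpha_2,\beta)$, which therefore
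depends only on $\gamma$.
\end{proof}

\section{Examples of double theories}\label{sec:examples}

\begin{theory}[Equipments]
A theory that is an equipment has the factorization property. For $\gamma$ with sides
$(f,g)$, let $\alpha_1$ be the extension of $m_1$ along $(f,1)$ and $\alpha_2$ that of
$m_2$ along $(1,g)$. Then $\alpha_1\odot\alpha_2$ is an extension cell, so it determines
a unique $\beta$. Any other factorization is related to this one by \eqref{eq:F1}. So
every small strict cartesian equipment is an exact cartesian double theory, and
Theorem~\ref{thm:cartesian} applies to it.
\end{theory}

\begin{theory}[A binary cell]
Take the theory freely generated by proarrows $m_1\colon x\proto y$,
$m_2\colon y\proto z$, and $n\colon x'\proto z$, an arrow $f\colon x\to x'$, and a cell
$m_1\odot m_2\to n$ with sides $(f,1)$. It is rigid. The generating cell has no
factorization, as the only cell out of $m_1$ is the identity. So this finite theory is
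not exact.
\end{theory}

\begin{theory}[Exactness without factorization]\label{th:retract}
Let $\mathbb D$ have objects $x,y,z$ and one nonidentity arrow, an idempotent
$e\colon x\to x$. Its nonidentity proarrows are $m_1\colon x\proto y$,
$m_2\colon y\proto z$, and $m=m_1\odot m_2$. Its nonidentity cells are $\id_e$, an
idempotent $\epsilon\colon m_1\to m_1$ with sides $(e,1)$, and $\epsilon\odot1_{m_2}$.
The only globular cells are identities, and each cell out of a composite of two
proarrows is uniquely an external composite. So $\mathbb D$ has the factorization
property.

Obtain $\T$ by splitting $e$ and $\epsilon\odot1$, but not $\epsilon$. That is, add an
object $x'$, arrows $h\colon x\to x'$ and $k\colon x'\to x$ with $hk=1$ and $kh=e$, and a
proarrow $m'\colon x'\proto z$. For each arrow $j$ between the objects $x$ and $x'$,
there are the cell $\id_j$ and exactly one cell with sides $(j,1)$ between the
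corresponding proarrows among $m$ and $m'$. The cell $m_1\odot m_2\to m'$ with left
side $h$ has no factorization, since no cell out of $m_1$ has left side $h$. Thus $\T$
lacks the factorization property, and so fails AFP.

Nevertheless $\T$ is exact. For $r\ge0$, let $\T_r$ be the category of composable
$r$-tuples of proarrows and rows of cells. Then $\mathbb D_r$ is a full subcategory of
$\T_r$, and every object of $\T_r$ is a retract of an object of $\mathbb D_r$. So
restriction is an equivalence between set-valued functors on $\T_r$ and on
$\mathbb D_r$. A span-valued module consists of a set-valued functor on $\T_1$ together
with natural transformations between functors on the $\T_r$, subject to equations
between such transformations. A multimodulation is likewise a natural transformation
subject to equations. Hence, for fixed models of $\T$, restriction to $\mathbb D$ is
essentially surjective on modules and bijective on multimodulations. Modules over
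$\mathbb D$ compose, and therefore so do modules over $\T$.
\end{theory}

\begin{theory}[Monoidal copresheaves]\label{th:copresheaves}
The cartesian theory of pseudomonoid actions \cite[\S6]{LP} is generated by a
pseudomonoid $(x,\otimes,I)$, a proarrow $p\colon1\proto x$, and cells
$\mu\colon p\times p\to p$ and $\id_1\to p$ with right sides $\otimes$ and $I$, subject to
associativity and unit laws. Its models are monoidal categories with a lax monoidal
functor to $\Set$. We show that it is not exact.

Interpret the theory in sets and relations, sending $x$ to the additive monoid
$A=\mathbb N^2$ and $p$ to the submonoid $P=0\times\mathbb N$. All arrows preserve $0$, and
an arrow $x\to x^j$ becomes a map $w\mapsto(c_1w,\dots,c_jw)$ with $c_i\in\mathbb N$. Each
proarrow becomes a relation in which every output coordinate either always equals a
fixed input coordinate or always lies in $P$. Indeed, this holds for $p$ and for
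identities, and it is preserved by products and composites.

Put $m_1=p\times\id_1$ and $m_2=\id_x\times p$, so that $m=m_1\odot m_2\cong p\times p$. Let
$Z\subseteq Y_m[1,\otimes]$ consist of the elements over those $(k,q,l)$ for which $l$ is
interpreted as the zero map. Then $Z$ is closed under cells and under the left action.
It is also closed under the right action. For suppose $\nu\colon\id_x\to q$ has sides
$(l,l')$ with $l$ zero. Then $q$ relates $0$ to $l'(w)$ for all $w\in A$. Taking
$w=(1,0)$ shows that every coefficient of $l'$ vanishes.

Now let $\alpha_2\colon m_2\to n_2$ have sides $(j,l\circ\otimes)$. Then $n_2$ relates $j(a)$
to $l(a+b)$ for all $a\in A$ and $b\in P$. Each coordinate $c_i(a+b)$ is therefore
independent of $b$ or always in $P$, and in either case $c_i=0$. So the submodule $Z$
contains every element $\alpha_1\odot\alpha_2$. It does not contain $\mu$, for which
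$l=1_x$. By Lemma~\ref{lem:restrict}, the theory is not exact.

By Theorem~\ref{thm:cartesian}, monoidal copresheaves and their cartesian modules do not
form a double category, for any of the four kinds of map. As $A$ is commutative, the same
proof applies to symmetric monoidal copresheaves.
\end{theory}

\section{Conclusion}

Whether the models of a double theory form a double category is decided by its
representable models. The answer does not depend on the kind of map, or on whether the
models are required to preserve products, and a positive answer for spans carries over to
all locally cocomplete equipments, distributive ones in the cartesian case. If the
semantics may be any locally cocomplete double category, the criterion becomes the
strictly stronger factorization property.

Two questions about the criterion remain. Exactness refers to chains of proarrows of every
length, and we do not know whether the length can be bounded. It also refers to equality in
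categories given by generators and relations. For finite rigid theories it is decidable, by
Theorem~\ref{thm:rigid}, but we do not know whether it is decidable for all finite theories.

\end{document}
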